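\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\s}{{\widehat S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bk}{{\bar\kappa}}
\newcommand{\capa}{\mathop{\mathrm{cap}}\nolimits}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\let\phi=\varphi

\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Random interlacements of recurrent walks:
a series test and the vacant set at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every symmetric recurrent random walk on a countable group,
we find a necessary and sufficient condition for the vacant set
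of the associated random interlacements to be infinite. The
condition involves only the return probabilities and is valid
at every level, including the critical one. For the simple random
walk on~$\Z^2$, it shows without any cover time estimate that the
critical vacant set is infinite. It also shows that this behaviour
is not universal: some planar walks with finite variance have a
finite critical vacant set.
\end{abstract}

The subject of this paper is the vacant set of random
interlacements built from a \emph{recurrent} random walk.
The original model, due to Comets, Popov and
Vachkovskaia~\cite{CPV16}, is a Poisson cloud of intensity~$\alpha$
of doubly infinite paths of the simple random walk (SRW) on~$\Z^2$,
all conditioned to stay away from the origin. The sites missed by
all the paths are called \emph{vacant}. By~\cite{CPV16}, their number
is a.s.\ infinite for $\alpha<1$ and a.s.\ finite for $\alpha>1$.
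At $\alpha=1$ it is infinite. This is the theorem of Comets and
Popov~\cite{CP17}, whose proof was corrected and simplified by
Collin and Popov~\cite{CoP24}.

That proof compares two second-order effects: the fluctuations of
the number of excursions around a remote disk, and the correction
term in the cover time of the torus~\cite{A21}. Much more is now
known about planar cover times~\cite{DRZ26,LS26,Zh26}, but those
results are again for the SRW or the Brownian motion. For
interlacements on general graphs there are 0-1 laws~\cite{Col26},
which do not tell which alternative occurs. So it is natural to
ask which property of the walk decides whether the vacant set is
infinite, and whether it must always be so at the critical level.

We answer these questions for all symmetric recurrent walks, with
no moment or regularity assumptions. Let~$\Gamma$ be a countably
infinite group with identity~$o$. Let~$\mu$ be a probability measure
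whose support generates~$\Gamma$, and which is symmetric, that is,
$\mu(x^{-1})=\mu(x)$. Assume that the walk with transition matrix
$\sP(x,y)=\mu(x^{-1}y)$ is recurrent, and let
\[
 g_n=\sum_{k=0}^{n-1}\sP^k(o,o).
\]
We write~$\V^u$ for the vacant set of the corresponding interlacements
at level $u>0$. The definition is given below; for the SRW
on~$\Z^2$ one has $u=\pi\alpha$.

\begin{theo}
\label{t_main}
Let~$W$ be a standard Brownian motion. For every $u>0$,
\begin{equation}
\label{series}
 \IP\big[|\V^u|=\infty\big]
 =\IP\Big[\sum_{n\geq1}\exp\big(\sqrt{2u}\,W(g_n)-ug_n\big)=\infty\Big]
 \in\{0,1\}.
\end{equation}
In particular, $\V^u$ is a.s.\ infinite for $u<u_c$ and a.s.\ finite
for $u>u_c$, where
\[
 u_c=\limsup_{n\to\infty}\frac{\ln n}{g_n}\in[0,\infty].
\]
\end{theo}

This test plays the same role for interlacements as Shepp's
series~\cite{Sh72} does for random coverings of the circle. For the
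planar SRW we have $g_n=\pi^{-1}\ln n+O(1)$. At $u=\pi$ the series
then behaves like $\int_0^\infty e^{\sqrt2W(s)}\,ds$, which diverges,
and we recover the results of~\cite{CPV16,CP17,CoP24} quoted above.
For other planar walks the answer at the critical level depends on
the tail of the step.

\begin{theo}
\label{t_plane}
Let $\Gamma=\Z^2$, and let~$\xi$ have law~$\mu$.
\begin{itemize}
\item[(i)] If $E\|\xi\|^2=\infty$, then~$\V^u$ is a.s.\ infinite for
every~$u$.
\item[(ii)] If~$\xi$ has a finite covariance matrix~$\Sigma$, then
$u_c=2\pi\sqrt{\det\Sigma}$. Put
$M(r)=E\big[(\xi\cdot\Sigma^{-1}\xi)\ln^+(\|\xi\|\wedge r)\big]$.
Then $\V^{u_c}$ is a.s.
\begin{align*}
 \text{infinite}&\quad\text{if}\quad
 \limsup_{r\to\infty}\frac{M(r)}{\sqrt{\ln r\,\ln\ln\ln r}}<\sqrt8,\\
 \text{finite}&\quad\text{if}\quad
 \liminf_{r\to\infty}\frac{M(r)}{\sqrt{\ln r\,\ln\ln\ln r}}>\sqrt8.
\end{align*}
\end{itemize}
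\end{theo}

Thus the critical vacant set is infinite whenever
$E\big[\|\xi\|^2\sqrt{\ln^+\|\xi\|}\,\big]<\infty$, but finite
variance is not enough. For example, if
$\mu(x)\asymp\|x\|^{-4}\ln^{-\beta}\|x\|$ for large~$x$, with
$\beta>1$, then the variance is finite, and~$\V^{u_c}$ is infinite
exactly when $\beta\geq\frac32$.

The proof rests on two inequalities,
Propositions~\ref{p_lower} and~\ref{p_upper}, which relate the
vacant set to spatial averages of the occupation field. They take
the place of the cover time estimates. The averages are then
approximated by one Brownian motion, simultaneously at all scales.
The idea that such fluctuations decide the critical case comes
from~\cite{CP17}, where the fluctuating quantity is an excursion count.

We now fix the notation and define the model. We write
$\sca{f}{f'}=\sum_xf(x)f'(x)$, identify measures on~$\Gamma$ with their
mass functions, and denote convolution by~$*$. All walks jump at the
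times of a Poisson process of rate~$1$. The law of the walk started
at~$x$ is~$P_x$, and~$T_y$ is the entrance time of~$y$. The letter~$C$
stands for constants which depend only on~$u$.

Let $H=I-\sP$, and let~$\rho$ be the spectral measure of this
self-adjoint operator on~$\ell^2(\Gamma)$ at the vector~$\one_o$.
Since~$\Gamma$ is infinite, $\rho$ is carried by~$(0,2]$.
For $\lambda>0$, put
\[
 G_\lambda=(\lambda+H)^{-1},\qquad r_\lambda(x)=G_\lambda(o,x),\qquad
 a_\lambda(x)=r_\lambda(o)-r_\lambda(x).
\]
Then $\lambda r_\lambda$ is a symmetric probability measure, and
$r_\lambda(x)/r_\lambda(o)=E_xe^{-\lambda T_o}$. As $\lambda\downarrow0$,
we have $r_\lambda(o)\to\infty$ and $\lambda r_\lambda(o)\to0$. Also,
$a_\lambda(x)=\frac12\sca{\one_o-\one_x}{G_\lambda(\one_o-\one_x)}$
increases to a limit~$a(x)$, the \emph{potential kernel}.
The function~$a_\lambda$ is subadditive by the Markov property, and
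$\sP a_\lambda-a_\lambda=\one_o-\lambda r_\lambda$. Hence~$a$ is finite
and symmetric, and
\begin{equation}
\label{a_facts}
 a(xy)\leq a(x)+a(y),\qquad \sP a-a=\one_o,\qquad
 \lambda G_\lambda a=a+r_\lambda;
\end{equation}
for the last relation, apply the resolvent identity to~$a_\eps$ and
let $\eps\downarrow0$. Since $a\geq r_\lambda(o)-r_\lambda$
and~$r_\lambda$ is summable, the sets $\{a\leq t\}$ are finite.
The Green function of the walk killed at~$o$ is
\[
 G(x,y)=\lim_{\lambda\downarrow0}\Big(G_\lambda(x,y)
   -\frac{r_\lambda(x)r_\lambda(y)}{r_\lambda(o)}\Big)
 =a(x)+a(y)-a(x^{-1}y).
\]
In particular, $a(x)=\frac12G(x,x)\geq\frac12$ for $x\neq o$.

The \emph{conditioned walk}~$\s$ on $\Gamma\setminus\{o\}$ has
transition probabilities $\sP(x,y)a(y)/a(x)$; we denote its law
by~$\widehat P_x$. It is reversible with respect to~$a^2$, and it is
transient, with Green function $\widehat G(x,y)=G(x,y)a(y)/a(x)$.
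As in~\cite{CPV16}, our model is the interlacement
process~\cite{S10,Tei09} of this walk. (The construction
in~\cite{Tei09} is written for locally finite graphs, and is the same
when~$\mu$ has infinite support.) We need only the following
description. For a finite $K\subset\Gamma\setminus\{o\}$, the
trajectories that meet~$K$, observed from their first visit to~$K$,
form a Poisson process with intensity
\[
 u\sum_{x\in K}e_K(x)\widehat P_x,\qquad\text{where}\quad
 e_K(x)=a(x)^2\,\widehat P_x[\text{no return to }K].
\]
Let~$L_x$ be the total time spent at~$x$ by all trajectories, with
$L_o=0$. The vacant set is $\V=\V^u=\{x:L_x=0\}$.
We denote by~$\IP^v$ the law of the translated field
$(L_{v^{-1}x})_{x\in\Gamma}$, in which the trajectories avoid~$v$
instead of~$o$.

For $U:\Gamma\to[0,\infty]$ with finite nonempty support, define
\begin{equation}
\label{df_cap}
 \capa(U)=\sup_m\Big(\sum_{x,y}m(x)m(y)a(x^{-1}y)
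   -\sum_x\frac{m(x)^2}{U(x)}\Big),
\end{equation}
where~$m$ ranges over real functions on the support of~$U$ with
sum~$1$. We use the convention $\infty\cdot0=0$, so that
$e^{-\sca{\infty\one_A}{L}}$ is the indicator of $\{A\subset\V\}$.
The usual formula for the Laplace transform of the occupation field
can be written as follows.

\begin{lem}
\label{l_Laplace}
For every $v\in\Gamma$ and every finitely supported
$U:\Gamma\to[0,\infty]$,
\[
 \IE^ve^{-\sca UL}=\exp\big(-u\capa(U+\infty\one_v)\big).
\]
\end{lem}

\begin{proof}
By invariance and monotone convergence, we may assume that $v=o$ and
that~$U$ is finite, with support $K\not\ni o$. The function
$f(x)=\widehat E_x\exp(-\int_0^\infty U(\s_s)\,ds)$ satisfies
$1-f=\widehat G(Uf)$. Equivalently, $(G+U^{-1})(aUf)=a$ on~$K$,
where~$U^{-1}$ is diagonal and all matrices are indexed by~$K$.
The last exit decomposition gives $\sum_xe_K(x)\widehat G(x,y)=a(y)^2$
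for $y\in K$. Therefore
\begin{equation}
\label{Laplace}
 -\frac1u\ln\IE e^{-\sca UL}=\sca{e_K}{1-f}=\sca{a}{aUf}
 =\sca{a}{(G+U^{-1})^{-1}a}.
\end{equation}
The right-hand side is the maximum of $2\sca na-\sca{n}{(G+U^{-1})n}$
over real functions~$n$ on~$K$. Extend~$n$ to a function~$m$ on
$K\cup\{o\}$ with sum~$1$. Then
$2\sca na-\sca{n}{Gn}=\sum_{x,y}m(x)m(y)a(x^{-1}y)$, and the lemma
follows.
\end{proof}

By comparing Laplace transforms, we obtain the conditional
invariance found in~\cite{CPV16} for the SRW, and also the
one-point function: for every measurable $F\geq0$,
\begin{equation}
\label{reroot}
 \IE[F(L);x\in\V]=\IE^x[F(L);o\in\V],\qquad
 \IP[x\in\V]=e^{-ua(x)/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We begin by choosing the scales. For $j\geq1$, let
\[
 \lambda_j=e^{-j},\qquad t_j=r_{\lambda_j}(o),\qquad
 \Delta_j=t_{j+1}-t_j,\qquad \kappa_j=\lambda_jr_{\lambda_j}.
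\]
Then $\frac12\leq t_j\uparrow\infty$. From
$\Delta_j=(1-e^{-1})\int\frac{\lambda_j\,\rho(ds)}
{(\lambda_j+s)(\lambda_{j+1}+s)}$ we get
\begin{equation}
\label{Delta}
 \int\frac{\lambda_j\,\rho(ds)}{(\lambda_j+s)^2}\leq2\Delta_j,\qquad
 \Delta_j\leq2t_j,\qquad \Delta_{j+1}\leq e\Delta_j.
\end{equation}
All errors at scale~$j$ will be measured by~$\Delta_j$. For $i\geq1$,
\[
 \sca{\kappa_j^{*i}}{r_{\lambda_j}}
 =\int\frac{\lambda_j^i\,\rho(ds)}{(\lambda_j+s)^{i+1}}\leq2\Delta_j.
\]
So, iterating the last relation in~\eqref{a_facts}, we find that
$\sca{\kappa_j}{a}=t_j$ and
$\sca{\kappa_j^{*k}}{a}\leq t_j+2(k-1)\Delta_j$.
Since $(t_j-a)^+\leq r_{\lambda_j}$, it follows that
$\sca{\kappa_j^{*k}}{|a-t_j|}\leq2(k+1)\Delta_j$.

Let~$\bk_j$ be the measure~$\kappa_j$ conditioned on the finite
symmetric set $B_j=\{a\leq2t_j\}$. Markov's inequality gives
\begin{equation}
\label{mass_B}
 1-\kappa_j(B_j)\leq\min\big(\tfrac12,\,4\Delta_j/t_j\big).
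\end{equation}
Hence $\bk_j\leq2\kappa_j$ and, for $1\leq k\leq4$,
\begin{equation}
\label{a_flat}
 \sca{\bk_j^{*k}}{|a-t_j|}\leq C\Delta_j,\qquad
 \|\bk_j^{*k}-\kappa_j^{*k}\|_1\leq C\Delta_j/t_j.
\end{equation}
The two averages of the occupation field that we need are
\[
 Y_j=\frac1{t_j}\sum_{y\in B_j}\kappa_j(y)L_y,\qquad
 Y'_j=\frac1{t_j}\sca{\bk_j*\bk_j}{L}.
\]

For the moment we take the following fact for granted; it is proved
in Proposition~\ref{p_coupling} below. The field~$L$ and a standard
Brownian motion~$W$ can be coupled so that, with
$Z(t)=ut+\sqrt{2u}\,W(t)$, a.s.\ for all large~$j$,
\begin{equation}
\label{coupling}
\begin{gathered}
 |Y_j-Z(t_j)|+|Y'_j-Z(t_j)|\leq C(\Delta_j+\ln j),\\
 \sum_{y\in B_j}\kappa_j(y)L_y^2\leq j^2t_j^4.
\end{gathered}
\end{equation}

We now state the two inequalities. The first says that a low average
of~$L$ forces a large proportion of vacant sites. Its proof weights a
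set by the inverse of its size, a device known from Aldous's clumping
heuristic~\cite{Al89} and from the formula of Dieker and
Yakir~\cite{DY14} for Pickands constants.

\begin{prop}
\label{p_lower}
Let~$\kappa$ be a finitely supported symmetric probability measure
on~$\Gamma$ which is not a point mass, and let $\nu=\kappa*\kappa$. Then
\[
 \IE\bigg[\frac1{\nu(\V)}
 \exp\Big(-\frac{\sca\nu L}{\sca\nu a}\Big)\bigg]\leq1.
\]
\end{prop}

\begin{proof}
We approximate the model by a translation invariant one, in the spirit
of Rodriguez~\cite{Rod19}. For $\eps>0$ put $\ell=u\,r_\eps(o)^2$. Start
a Poisson number of walks, with mean~$\eps\ell$, from each site
independently, and kill them at rate~$\eps$. Let~$\mathbf E_\eps$ be the
expectation for this system, where~$L$ and~$\V$ again denote the
occupation field and the vacant set.

Let~$\capa_\eps$ be defined by~\eqref{df_cap} with~$a_\eps$ in place
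of~$a$. As $\sum_x\eps G_\eps(x,y)=1$, the computation that led
to~\eqref{Laplace} gives, for~$U$ with finite nonempty support,
\[
 -\ln\mathbf E_\eps e^{-\sca UL}=\ell\,\sca{1}{(G_\eps+U^{-1})^{-1}1}
 =\frac{\ell}{r_\eps(o)-\capa_\eps(U)}.
\]
In the second equality we used that, for a positive definite
matrix~$N$, the minimum of $\sca{m}{Nm}$ over~$m$ with sum~$1$ is
$\sca{1}{N^{-1}1}^{-1}$. The quadratic function in~\eqref{df_cap} is
strictly concave on the set of such~$m$, because~$G$ is positive
definite. Hence $\capa_\eps(U)\to\capa(U)$ as $\eps\downarrow0$, and
\begin{equation}
\label{massive}
 e^{ur_\eps(o)}\,\mathbf E_\eps e^{-\sca UL}\longrightarrow
 e^{-u\capa(U)}.
\end{equation}

Let~$B$ be the support of~$\kappa$. For $v\in B$, let
$F_v=1/\kappa(\V)$ if $v\in\V$, and $F_v=0$ otherwise. This is a linear
combination of the indicators of the events $\{A\subset\V\}$ with
$v\in A\subset B$. Applying~\eqref{massive} to $U+\infty\one_A$ and
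using Lemma~\ref{l_Laplace}, we see that
$e^{ur_\eps(o)}\mathbf E_\eps[F_ve^{-\sca UL}]$ tends to
$\IE^v[F_ve^{-\sca UL}]$. Since $\sum_v\kappa(v)F_v\leq1$, we conclude that
\begin{equation}
\label{transport}
 \sum_{v\in B}\kappa(v)\,
 \IE^v\bigg[\frac{e^{-\sca UL}}{\kappa(\V)}\bigg]\leq e^{-u\capa(U)}.
\end{equation}

Take $U=\kappa/\sca\nu a$. By symmetry,
$\sum_{x,y}\kappa(x)\kappa(y)a(x^{-1}y)=\sca\nu a$, so the choice
$m=\kappa$ in~\eqref{df_cap} shows that $\capa(U)\geq0$. The left-hand
side of~\eqref{transport} is $\IE\sum_v\kappa(v)e^{-y_v}/z_v$, where
\[
 y_v=\frac1{\sca\nu a}\sum_x\kappa(x)L_{v^{-1}x},\qquad
 z_v=\sum_x\kappa(x)\one\{v^{-1}x\in\V\}.
\]
The $\kappa$-averages of~$y_v$ and~$z_v$ are $\sca\nu L/\sca\nu a$
and~$\nu(\V)$. The function $(y,z)\mapsto e^{-y-\ln z}$ is convex, and
Jensen's inequality completes the proof.
\end{proof}

The second inequality says that, when the average of~$L$ around~$o$ is
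high, a given site is unlikely to be vacant, unless it belongs to an
exceptional set of size about~$1/\lambda$.

\begin{prop}
\label{p_upper}
Let $0<\lambda\leq1$, $t=r_\lambda(o)$ and $\kappa=\lambda r_\lambda$.
For each $x\neq o$ there are a function $k_x\geq0$ on~$\Gamma$ and a
number $q(x)\geq0$ such that
\begin{gather}
 \IE\big[\exp\big(t^{-1}\sca{k_x}{L}\big);\,x\in\V\big]\leq1,
 \label{exp_moment}\\
 \sum_y\big(\kappa(y)-k_x(y)\big)^+\leq4r_\lambda(x)+q(x),
 \qquad\sum_{x\neq o}q(x)^2\leq\frac{16}\lambda.
 \label{k_close}
\end{gather}
\end{prop}

\begin{proof}
In this proof~$\s$ is the walk conditioned to avoid~$x$, that is, the
Doob transform by $y\mapsto a(x^{-1}y)$. Put
\[
 h(y)=E_ye^{-\lambda T_o},\qquad
 h_x(y)=E_y[e^{-\lambda T_o};T_o<T_x],\qquad
 R_x(y)=\frac{a(x^{-1}y)}{a(x)}.
\]
For $y\neq x$ we have $\hat h(y):=\widehat E_ye^{-\lambda T_o}=h_x(y)/R_x(y)$.
Set $\hat h(x)=0$ and $k_x=\lambda t\hat h$; note that $\kappa=\lambda th$.

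Away from~$o$, the generator of~$\s$ maps~$\hat h$ to~$\lambda\hat h$.
It follows that
\[
 \big(1-\hat h(\s_s)\big)
 \exp\Big(\lambda\int_0^s\hat h(\s_{s'})\,ds'\Big),
\]
stopped at~$T_o$, is a nonnegative supermartingale. On $\{T_o=\infty\}$
we have $\hat h(\s_s)\leq\widehat P_{\s_s}[T_o<\infty]\to0$ by L\'evy's
0-1 law. So, by Fatou's lemma, for every starting point $y\neq x$,
\[
 \widehat E_y\Big[\exp\Big(\lambda\int_0^\infty\hat h(\s_s)\,ds\Big);
 \,T_o=\infty\Big]\leq1.
\]
Let $K\subset\Gamma\setminus\{x\}$ be finite and contain~$o$.
Under~$\IP^x$, given their number and their entrance points, the
trajectories that meet~$K$ continue as independent copies of~$\s$. Hence
$\IE^x[\exp(\lambda\sum_{y\in K}\hat h(y)L_y);o\in\V]\leq1$.
Letting~$K$ increase and using~\eqref{reroot}, we
obtain~\eqref{exp_moment}.

To prove~\eqref{k_close}, we start from
\[
 \kappa-k_x\leq\lambda t\,(h-h_x)+\kappa\,(R_x-1)^+.
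\]
The Markov property at~$T_x$ gives
$h(y)-h_x(y)\leq G_\lambda(y,x)r_\lambda(x)/t^2$. So the first term has
sum at most $r_\lambda(x)/t\leq2r_\lambda(x)$. By~\eqref{a_facts},
$\sca{\kappa}{R_x-1}=r_\lambda(x)/a(x)\leq2r_\lambda(x)$. This gives the
first bound in~\eqref{k_close}, with $q(x)=\sca{\kappa}{(1-R_x)^+}$.

Now let $A\geq1$, and consider the finitely supported function
$f=(A-a)^+$. On $\{f>0\}$ we have $Hf\leq\sP a-a=\one_o$, and therefore
$\sca{f}{Hf}\leq A$. If $A/2\leq a(x)<A$, then
$(1-R_x(y))^+\leq\frac2A|f(x^{-1}y)-f(x^{-1})|$. By the Cauchy--Schwarz
inequality and the operator bound $I-\lambda G_\lambda\leq H/\lambda$,
\begin{align*}
 \sum_{x:\,A/2\leq a(x)<A}q(x)^2
 &\leq\frac4{A^2}\sum_{z,y}\kappa(y)\big(f(zy)-f(z)\big)^2\\
 &=\frac8{A^2}\sca{f}{(I-\lambda G_\lambda)f}\leq\frac8{\lambda A}.
\end{align*}
Summing over $A=1,2,4,\ldots$ gives the second bound.
\end{proof}

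We return to the proof of Theorem~\ref{t_main}, and put
$X_j=j-Z(t_j)$. Roughly, scale~$j$ contains~$e^j$ sites, each vacant
with conditional probability $e^{-Z(t_j)}$, so everything should depend
on the sign of~$X_j$. We make this precise in three steps.

\smallskip
\noindent
\textit{Step 1.} We claim that one of the following holds:
\begin{itemize}
\item[(a)] a.s., $X_j\geq j^{1/3}$ for infinitely many~$j$;
\item[(b)] a.s., $X_j\leq-j^{1/3}$ for all large~$j$.
\end{itemize}
Since $Z(t)/t\to u$, (a) holds if $t_j\leq j/(2u)$ infinitely often.
Suppose then that $t_j>j/(2u)$ for large~$j$, and that (b) fails. The
function $f(t)=(1+t)^{2/5}-1$ has a square integrable derivative on
$(0,\infty)$, so the laws of~$W$ and $W-f$ are equivalent by the
Cameron--Martin theorem. Replacing~$W$ by $W-f$ adds
$\sqrt{2u}f(t_j)$ to~$X_j$, and $f(t_j)/j^{1/3}\to\infty$. Hence
$\limsup_jX_j/j^{1/3}=\infty$ with positive probability. This is a tail
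event for the increments of~$W$, so (a) holds and the claim is proved.

Next we show that the series $\sum_ne^{-Z(g_n)}$, which has the same law
as the one in~\eqref{series}, diverges a.s.\ in case~(a) and converges
a.s.\ in case~(b). The supremum of $\sqrt{2u}\,W(s)-us/2$ over $s\geq0$
exceeds $y>0$ with probability~$e^{-y/2}$. So, by the Borel--Cantelli
lemma, a.s.\ for all large~$j$,
\begin{equation}
\label{modulus}
 \big|Z(t)-Z(t_j)-u(t-t_j)\big|\leq\frac u2|t-t_j|+4\ln j
 \qquad\text{for all }t\geq0.
\end{equation}
We will also use that
\begin{equation}
\label{g_vs_t}
 t_j-1\leq g_n\leq t_j+C\Delta_j+2
 \qquad\text{for }e^j\leq n<e^{j+1}.
\end{equation}
Indeed, $g_n=\int s^{-1}(1-(1-s)^n)\,\rho(ds)$. For $s>1$ the integrand
lies in~$[0,2]$. For $s\leq1$ it lies between $(\lambda_j+s)^{-1}$ and
$\min(n,s^{-1})$, and these differ by at most
$C\lambda_j(\lambda_j+s)^{-2}$; so~\eqref{g_vs_t} follows
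from~\eqref{Delta}.

In case~(b), \eqref{modulus} and~\eqref{g_vs_t} show that the terms with
$e^j\leq n<e^{j+1}$ add up to at most $\exp(X_j+C\ln j)$. Thus the series
converges.

In case~(a), a.s.\ there are infinitely many~$j$ such that
\begin{equation}
\label{good}
 X_j\geq j^{1/3},\qquad\Delta_j\leq C\ln j,\qquad t_j\leq2j/u.
\end{equation}
To see this, take a large~$j'$ with $X_{j'}\geq(j')^{1/3}$, and let~$j$
maximize~$X$ on $\{1,\ldots,j'\}$. Then~$j$ is also large,
$X_j\geq j^{1/3}$, and $X_j\geq X_{j-1}$. The last inequality means that
$Z(t_j)-Z(t_{j-1})\leq1$. By~\eqref{modulus} we get
$\Delta_{j-1}\leq C\ln j$, and by~\eqref{Delta} the same holds
for~$\Delta_j$. The bound on~$t_j$ follows from $Z(t_j)\leq j$. For
the indices in~\eqref{good}, \eqref{modulus} and~\eqref{g_vs_t} show that
the terms with $e^j\leq n<e^{j+1}$ add up to at least
$\exp(X_j-C\ln j)$. Thus the series diverges.

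\smallskip
\noindent
\textit{Step 2.} We show that~$\V$ is a.s.\ infinite in case~(a). Put
$\nu_j=\bk_j*\bk_j$ and $A_j=\sca{\nu_j}{a}$. All atoms of~$\bk_j$
and~$\nu_j$ are at most $2e^{-j}t_j$, which tends to~$0$. So, for
large~$j$, Proposition~\ref{p_lower} applies to~$\bk_j$, and
$A_j\geq\frac14$. By Markov's inequality and the Borel--Cantelli lemma,
a.s.\ for all large~$j$,
\begin{equation}
\label{V_lower}
 2e^{-j}t_j|\V|\geq\nu_j(\V)\geq j^{-2}\exp(-t_jY'_j/A_j).
\end{equation}
Take a large~$j$ satisfying~\eqref{good}. By~\eqref{a_flat}
and~\eqref{coupling},
\[
 t_j\leq A_j+C\ln j,\qquad
 Y'_j\leq Z(t_j)+C\ln j\leq2ut_j+C\ln j.
\]
Hence $Y'_j/A_j\leq C\ln j$, and then $t_jY'_j/A_j\leq Z(t_j)+C\ln^2j$.
Now~\eqref{V_lower} gives
\[
 \ln|\V|\geq X_j-C\ln^2j\geq j^{1/3}-C\ln^2j.
\]
As~$j$ can be taken arbitrarily large, $\V$ is infinite.

\smallskip
\noindent
\textit{Step 3.} We show that~$\V$ is a.s.\ finite in case~(b).
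Let~$k_{i,x}$ and~$q_i$ be given by Proposition~\ref{p_upper} with
$\lambda=\lambda_i$, and let
\[
 K_j=\big\{x\neq o:\ 4r_{\lambda_i}(x)+q_i(x)>i^{-5}
 \text{ for some }i\leq j\big\}.
\]
Since $\sum_xr_{\lambda_i}(x)=e^i$ and $\sum_xq_i(x)^2\leq16e^i$, we have
$|K_j|\leq Cj^{10}e^j$. These sets increase to $\Gamma\setminus\{o\}$,
because $r_\lambda(x)\to\infty$ as $\lambda\downarrow0$. So it is enough
to show that, a.s., only finitely many of the sets
$D_j=K_{j+1}\setminus K_j$ meet~$\V$.

Consider first the indices~$j$ with $t_j>4j/u$. For $x\in D_j$ we have
$a(x)\geq t_j-r_{\lambda_j}(x)\geq t_j-1$. So~\eqref{reroot} gives
$\IP[\V\cap D_j\neq\emptyset]\leq Cj^{10}e^{-j}$, which is summable.

Now let~$j$ be large, with $t_j\leq4j/u$. The error~$\Delta_j$
in~\eqref{coupling} may be too big, so we pass to a slightly smaller
scale. Put $l=j-\lceil\ln^2j\rceil$. There is a deterministic
$i=i(j)\in[l,j)$ such that
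\begin{equation}
\label{choice_i}
 \Delta_i\leq\frac{t_i-t_l+1}{\sqrt{\ln j}}.
\end{equation}
Indeed, otherwise $t_j-t_l+1\geq(1+\ln^{-1/2}j)^{j-l}$, which is
incompatible with $t_j\leq4j/u$. By~\eqref{coupling}, \eqref{modulus},
\eqref{choice_i} and~(b), a.s.\ for all large such~$j$,
\begin{align*}
 Y_i&\geq Z(t_l)+\frac u2(t_i-t_l)-C(\Delta_i+\ln j)\\
 &\geq l-X_l-C\ln j\ \geq\ j+j^{1/4}+1.
\end{align*}
Every $x\in D_j$ lies outside~$K_i$, so the function
$(\kappa_i-k_{i,x})^+$, which is bounded by~$\kappa_i$, has sum at
most~$i^{-5}$. By the Cauchy--Schwarz inequality and the second line
of~\eqref{coupling}, a.s.\ for all large such~$j$ and all $x\in D_j$,
\begin{equation}
\label{k_large}
 t_i^{-1}\sca{k_{i,x}}{L}\geq Y_i-t_i^{-1}\big(i^{-5}\,i^2t_i^4\big)^{1/2}
 \geq j+j^{1/4}.
\end{equation}
On the other hand, \eqref{exp_moment} gives
\[
 \IP\big[t_i^{-1}\sca{k_{i,x}}{L}\geq j+j^{1/4}
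 \text{ for some }x\in\V\cap D_j\big]\leq Cj^{10}e^{-j^{1/4}},
\]
which is summable. Together with~\eqref{k_large}, this shows that a.s.\
$\V\cap D_j=\emptyset$ for all large~$j$.

\smallskip
We have proved~\eqref{series}. The statement about~$u_c$ follows from
$Z(t)/t\to u$. If $u>u_c$, then $e^{-Z(g_n)}\leq n^{-1-\eps}$ for some
$\eps>0$ and all large~$n$. If $u<u_c$, then for some $\eps>0$ and
infinitely many~$n$, all the terms with index in $[n/2,n]$ are at
least~$n^{-1+\eps}$. So Theorem~\ref{t_main} is proved, subject
to~\eqref{coupling}.
\end{proof}

\begin{rem}
The theorem also applies to subsets of the original model. The trace of
the walk on an infinite subgroup is a symmetric recurrent walk, whose
potential kernel is the restriction of~$a$. By Lemma~\ref{l_Laplace}, the
restriction of~$L$ to the subgroup is the occupation field of the
interlacements of this trace. For the SRW on~$\Z^2$ and a coordinate
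axis, the step of the trace has characteristic function
$1-\frac12\sqrt{(1-\cos\theta)(3-\cos\theta)}$, so that
$t_j=\frac2\pi j+O(1)$. Case~(a) then holds exactly when
$u\leq\frac\pi2$. Thus the axis contains infinitely many vacant sites if
and only if $\alpha\leq\frac12$.
\end{rem}

It remains to construct the coupling. Let~$\phi$ and~$\chi$ denote
Gaussian free fields pinned at~$o$, that is, centered Gaussian fields with
covariance~$G$, with~$\chi$ independent of~$L$. We use the isomorphism
theorem of Sznitman~\cite{S12}, in the pinned form which appears
in~\cite{Rod19} for the planar SRW:
\begin{equation}
\label{iso}
 L+\tfrac12\chi^2\quad\text{has the same law as}\quad
 \tfrac12\big(\phi+\sqrt{2u}\,a\big)^2.
\end{equation}
In our setting, this follows from~\eqref{Laplace} and the Gaussian identity
\[
 \IE e^{-\frac12\sca{U}{(\phi+f)^2}}
 =e^{-\frac12\sca{f}{(G+U^{-1})^{-1}f}}\,\IE e^{-\frac12\sca{U}{\phi^2}},
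\]
applied with $f=\sqrt{2u}\,a$.

\begin{prop}
\label{p_coupling}
There is a coupling of~$L$ and~$W$ under which~\eqref{coupling} holds
a.s.\ for all large~$j$.
\end{prop}

\begin{proof}
Let $(\eta_x)_{x\in\Gamma}$ be i.i.d.\ standard Gaussian variables, and
put $\eta(f)=\sum_xf(x)\eta_x$ for $f\in\ell^2(\Gamma)$. Since
$\|H^{-1/2}(\one_x-\one_y)\|_2^2=2a(x^{-1}y)$, we can take
$\phi_x=\eta(H^{-1/2}(\one_x-\one_o))$. Let~$\Pi_j$ be the spectral
projection of~$H$ on $(\lambda_j,2]$. The Gaussian sequence
$-\eta(H^{-1/2}\Pi_j\one_o)$, $j\geq1$, has independent increments, and
its variances are
\[
 \tau_j=\int_{(\lambda_j,2]}\frac{\rho(ds)}s\ \uparrow\ \infty.
\]
By interpolating with independent Brownian bridges, we obtain a Brownian
motion~$W$ for which this sequence is $(W(\tau_j))_{j\geq1}$.
By~\eqref{iso}, we can then construct~$L$ and~$\chi$ on the same space so
that
\begin{equation}
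\label{L_expand}
 L=ua^2+\sqrt{2u}\,a\phi+\tfrac12(\phi^2-\chi^2).
\end{equation}

Fix~$j$ and omit it from the notation. Let $\nu=\bk^{*k}$ with
$k\in\{1,2\}$. On the support of~$\nu$ we have $a\leq4t$, and so~$\phi_x$
has variance at most~$8t$ there. By~\eqref{L_expand},
\begin{align}
 \frac{\sca\nu L}t-Z(t)
 &=\frac ut\sca{\nu}{a^2-t^2}
  +\frac{\sqrt{2u}}t\sca{\nu}{(a-t)\phi}
  +\frac1{2t}\sca{\nu}{\phi^2-\chi^2}\nonumber\\
 &\quad+\sqrt{2u}\,\big(W(\tau)-W(t)\big)
  +\sqrt{2u}\,\big(\sca\nu\phi-W(\tau)\big).
 \label{five}
\end{align}
By~\eqref{a_flat}, the first term is at most~$C\Delta$ in absolute value.
The second is a centered Gaussian variable with variance at most
$C\Delta^2/t\leq C\Delta$. For the third, Jensen's inequality gives
$\IE\exp(\sca{\nu}{\phi^2}/(32t))\leq\sqrt2$, and likewise for~$\chi$.
The fourth is centered Gaussian with variance $2u|\tau-t|$. This is at
most~$C\Delta$ by~\eqref{Delta}, since
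\[
 \Big|\frac{\one\{s>\lambda\}}s-\frac1{\lambda+s}\Big|
 \leq\frac{2\lambda}{(\lambda+s)^2}.
\]

For the last term, let $b=H^{-1}\Pi\one_o$. The covariance of~$\phi_x$
and~$W(\tau)$ is $\tau-b(x)$. The operator $H^{-1}\Pi$ is nonnegative and
all its diagonal entries equal~$\tau$, so $|b|\leq\tau\leq2t$. Moreover,
\[
 0\leq\sca{\kappa^{*k}}{b}
 =\int_{(\lambda,2]}\Big(\frac\lambda{\lambda+s}\Big)^k\frac{\rho(ds)}s
 \leq4\Delta.
\]
The second bound in~\eqref{a_flat} then gives $|\sca\nu b|\leq C\Delta$.
Using the first one as well, we obtain
\[
 \operatorname{Var}\big(\sca\nu\phi-W(\tau)\big)
 =2\sca\nu a-\sca{\nu*\nu}{a}-\tau+2\sca\nu b\leq C\Delta.
\]

These bounds show that, outside an event of probability~$Cj^{-2}$, the
absolute value of~\eqref{five} is at most $C(\Delta+\ln j)$. By the
Borel--Cantelli lemma, this holds a.s.\ for all large~$j$. For $k=2$ it
is the required estimate for~$Y'_j$. For $k=1$, note that
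$Y_j=\kappa(B)\,t^{-1}\sca{\bk}{L}$, and that
$t^{-1}\sca{\bk}{L}\leq C(t+\ln j)$ for large~$j$. By~\eqref{mass_B}, the
factor~$\kappa(B)$ changes the value by at most $C(\Delta+\ln j)$.

Finally, \eqref{L_expand} gives $L\leq\phi^2+2ua^2$, so
$\IE L_y^2\leq Ct^4$ for $y\in B$. The second line of~\eqref{coupling}
follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

We can now apply the test to planar walks. By the proof of
Theorem~\ref{t_main}, we only have to decide between cases~(a) and~(b).

\begin{proof}[Proof of Theorem~\ref{t_plane}]
With $\psi(\theta)=1-E\cos(\theta\cdot\xi)$, we have
\[
 r_\lambda(o)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}
 \frac{d\theta}{\lambda+\psi(\theta)}.
\]
On this square~$\psi$ vanishes only at the origin. So the integral
outside any fixed neighbourhood of the origin is bounded uniformly
in~$\lambda$.

For~(i), let $\Sigma_R=E[\xi\xi^{\top};\|\xi\|\leq R]$. Near the origin,
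$\psi(\theta)\geq\frac14\theta\cdot\Sigma_R\theta$, and so
$\limsup_jt_j/j\leq C/\sqrt{\det\Sigma_R}$ for large~$R$. As
$R\to\infty$, the smallest eigenvalue of~$\Sigma_R$ stays bounded away
from~$0$ and the trace diverges. Hence $t_j=o(j)$, and~(a) holds for
every~$u$.

For~(ii), put $Q(\theta)=\frac12\theta\cdot\Sigma\theta$ and
$\omega(s)=\frac12s^2-1+\cos s\geq0$, so that
$Q(\theta)-\psi(\theta)=E\omega(\theta\cdot\xi)$. Given $\eps\in(0,1)$,
choose a small $\delta>0$ such that $\psi\geq(1-\eps)Q$ on the ellipse
$\|\Sigma^{1/2}\theta\|\leq\delta$. On this ellipse,
\[
 \frac{Q-\psi}{(\lambda+Q)^2}\leq\frac1{\lambda+\psi}-\frac1{\lambda+Q}
 \leq\frac1{1-\eps}\,\frac{Q-\psi}{(\lambda+Q)^2}.
\]
We change variables to $\zeta=\Sigma^{1/2}\theta$ and $z=\Sigma^{-1/2}\xi$.
Uniformly in $\lambda\leq1$ and $z\neq0$,
\begin{align*}
 \frac1{2\pi}\int_{\|\zeta\|\leq\delta}
 \frac{d\zeta}{\lambda+\frac12\|\zeta\|^2}&=\ln\frac1\lambda+O(1),\\
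 \frac1{2\pi}\int_{\|\zeta\|\leq\delta}
 \frac{\omega(\zeta\cdot z)\,d\zeta}{(\lambda+\frac12\|\zeta\|^2)^2}
 &=\|z\|^2\ln^+\big(\|z\|\wedge\lambda^{-1/2}\big)+O(\|z\|^2).
\end{align*}
To check the second line, split the integral at
$\|\zeta\|=\max(\|z\|^{-1},\lambda^{1/2})$. The inner part is
$O(\|z\|^2)$, because $\omega(s)\leq\min(s^2,s^4)$. In the outer part,
replacing~$\omega(s)$ by~$\frac12s^2$ and~$\lambda$ by~$0$ costs
$O(\|z\|^2)$, and the resulting integral is computed in polar coordinates.

Put $u=2\pi\sqrt{\det\Sigma}$. Since~$\eps$ is arbitrary, we have shown that
\[
 ut_j=j+(1+o(1))M(e^{j/2})+O(1).
\]
By dominated convergence $M(r)=o(\ln r)$. So $ut_j\sim j$, and~$u$ is the
critical level. At this level,
\[
 X_j=-\sqrt{2u}\,W(t_j)-(1+o(1))M(e^{j/2})+O(1).
\]
As $t_{j+1}/t_j\to1$, the law of the iterated logarithm holds along the
sequence~$(t_j)$, and it gives
\[
 \limsup_{j\to\infty}\frac{-\sqrt{2u}\,W(t_j)}{2\sqrt{j\ln\ln j}}=1
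 \quad\text{a.s.}
\]
For $r=e^{j/2}$ the denominator is asymptotic to
$\sqrt{8\ln r\,\ln\ln\ln r}$. Therefore the first condition in~(ii)
implies~(a), and the second implies~(b).
\end{proof}

\begin{rem}
The symmetry of~$\mu$ was used in the variational
formula~\eqref{df_cap}, in the spectral estimates and in~\eqref{iso}; we
do not know the right test for non-symmetric walks. Nor do our arguments
apply to the critical question for the transient interlacements
of~\cite{S10}, which concerns percolation of the vacant set and not its
cardinality.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A21} Y.~Abe (2021)
Second-order term of cover time for planar simple random walk.
\textit{J. Theoret. Probab.} \textbf{34}, 1689--1747.

\bibitem{Al89} D.~Aldous (1989)
\textit{Probability Approximations via the Poisson Clumping Heuristic.}
Springer, New York.

\bibitem{Col26} O.~Collin (2026)
Random interlacements on transient weighted graphs: 0-1 laws and FKG
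inequality. arXiv:2603.10896.

\bibitem{CoP24} O.~Collin, S.~Popov (2024)
Two-dimensional random interlacements: 0-1 law and the vacant set at
criticality. \textit{Stochastic Process. Appl.} \textbf{169}, 104272.

\bibitem{CP17} F.~Comets, S.~Popov (2017)
The vacant set of two-dimensional critical random interlacement is
infinite. \textit{Ann. Probab.} \textbf{45}, 4752--4785.

\bibitem{CPV16} F.~Comets, S.~Popov, M.~Vachkovskaia (2016)
Two-dimensional random interlacements and late points for random walks.
\textit{Commun. Math. Phys.} \textbf{343}, 129--164.

\bibitem{DRZ26} A.~Dembo, J.~Rosen, O.~Zeitouni (2026)
Limit law for Brownian cover time of the two dimensional torus.
arXiv:2610.03555.

\bibitem{DY14} A.B.~Dieker, B.~Yakir (2014)
On asymptotic constants in the theory of extremes for Gaussian processes.
\textit{Bernoulli} \textbf{20}, 1600--1619.

\bibitem{LS26} O.~Louidor, S.~Saglietti (2026)
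A limit in law for the cover time and last visited vertex of wired planar
domains. arXiv:2602.21277.

\bibitem{Rod19} P.-F.~Rodriguez (2019)
On pinned fields, interlacements, and random walk on $(\Z/N\Z)^2$.
\textit{Probab. Theory Related Fields} \textbf{173}, 1265--1299.

\bibitem{Sh72} L.A.~Shepp (1972)
Covering the circle with random arcs.
\textit{Israel J. Math.} \textbf{11}, 328--345.

\bibitem{S10} A.-S.~Sznitman (2010)
Vacant set of random interlacements and percolation.
\textit{Ann. Math.} \textbf{171}, 2039--2087.

\bibitem{S12} A.-S.~Sznitman (2012)
An isomorphism theorem for random interlacements.
\textit{Electron. Commun. Probab.} \textbf{17}, no.~9.

\bibitem{Tei09} A.~Teixeira (2009)
Interlacement percolation on transient weighted graphs.
\textit{Electron. J. Probab.} \textbf{14}, 1604--1627.

\bibitem{Zh26} Y.~Zhou (2026)
A limit law for the cover time of the two-dimensional discrete torus.
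arXiv:2610.01852.

\end{thebibliography}

\end{document}
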